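\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\eps{\varepsilon}
\def\d{\,{\rm d}}
\def\e{{\rm e}}
\def\R{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\h{{\rm H}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\C{{\mathcal C}}
\def\RR{{\mathcal R}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}
\def\tb{{\rm tb}}
\def\di{{\rm dist}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Forced viscoelasticity with a critical nonlinearity]
{Forced viscoelasticity with a critical nonlinearity:
dissipation induced by the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

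\subjclass[2020]{35B41, 35L71, 45K05, 74D99}
\keywords{Viscoelasticity, memory, nonautonomous forces, critical growth,
absorbing sets, pullback attractors, resonance}

\begin{document}

\begin{abstract}
We study the equation of viscoelasticity
$$
\ptt u(t)-\Delta u(t)-\int_0^\infty\mu(s)\Delta\big[u(t)-u(t-s)\big]\d s+f(u(t))=g(t)
$$
on a bounded three-dimensional domain. The memory is the only source of dissipation,
$f$ may have the critical cubic growth, and $g$ is a translation bounded force
of arbitrary size, with no regularity in time. Under Dirichlet boundary conditions,
we prove that all solutions enter a ball whose radius depends only on the size of $g$,
and that the process has a pullback attractor. The existence of an absorbing ball fails
under Neumann conditions, and it fails for every Galerkin truncation of the Dirichlet problem.
The proof combines the integral inequalities of Conti, Danese and Pata with a blow-up argument.
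A large solution that dissipates slowly resembles a continuum of oscillators locked to a
common frequency, and the boundary condition forces this frequency to vanish.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $A=-\Delta$ be the
Dirichlet Laplacian on $\h=L^2(\Omega)$. Starting from an arbitrary time $\tau\in\R$,
we study the system
\begin{equation}
\label{EQ}
\ptt u(t)+Au(t)+\int_0^\infty\mu(s)A\eta^t(s)\d s+f(u(t))=g(t),
\end{equation}
\begin{equation}
\label{ETA}
\eta^t(s)=u(t)-u(t-s).
\end{equation}
The data are $u(\tau)$, $\pt u(\tau)$ and $\eta^\tau$, the last of which prescribes
$u$ before the time $\tau$. This is the equation of a viscoelastic solid with fading
memory \cite{RHN}, written in the history variable of Dafermos \cite{DAF}.
There is no friction, so energy is lost only through the convolution term.
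The function $f$ grows at most like a cubic. This is the critical growth, in the sense that it is
the largest one for which $f$ maps $H_0^1(\Omega)$ into $L^2(\Omega)$.
We ask whether a bounded force can drive the solutions to infinity.

For a force independent of time the answer is negative, since the system has a
Lyapunov functional. Global and exponential attractors were constructed in this case in
\cite{CP,GMPZ,DGP}. The first direct dissipative estimate is due to Conti, Danese and Pata
\cite{CDP}, and it holds even for kernels that change with time. Their idea is to work with
integral inequalities for the energy and for two auxiliary functionals. The decisive
functional pairs the velocity with the average of $\eta$, normalized by the mass of the kernel.
They mention time-dependent forces as a possible use of direct estimates, but they do not treat them,
and their proof begins with the bound given by the Lyapunov functional.

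For time-dependent forces there is a large literature on equations with an instantaneous
damping, see e.g.\ \cite{CV,SCD,ZEL} and the recent work \cite{LMZZ}.
When the memory acts alone, the closest result we know is that of
Chepyzhov, Conti and Pata \cite{CCP}. It provides absorbing sets and uniform attractors for
nonlinearities of subcubic growth, by means of a Gronwall lemma with a parameter \cite{PATA}.
To our knowledge, the existence of an absorbing set for cubic nonlinearities and arbitrary
bounded forces has remained open.

A formal computation explains the difficulty. If $f(u)=u^3$, an oscillation of large
amplitude $a$ has frequency of order $a$ and energy of order $a^4$. The memory responds to the
displacement rather than to the velocity, and the loss of energy that one can guarantee
is of order $a^2$ per unit time. A resonant force of size $G$ supplies energy at the
rate $Ga^2$. The two effects have the same order, and for large $G$ the force seems to win.
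One can integrate the work of the force by parts when $g$ is smooth in time, but the bound
then depends on $\pt g$ and degenerates at high frequencies.
A similar weakening of the dissipation at high energy occurs in chains of anharmonic
oscillators \cite{HM}.

\smallskip
We show that the outcome is decided by the boundary condition.

\smallskip
\noindent
$\bullet$
Under Dirichlet conditions, the problem has an absorbing ball for every translation bounded force.
The radius depends on $g$ only through its size. The result holds for the whole class of
nonlinearities of the autonomous theory, with no homogeneity and no growth from below.

\smallskip
\noindent
$\bullet$
As a consequence, there is a pullback attractor for every such force, and a uniform attractor
if the force has some compactness in space. The attractors corresponding to rapidly oscillating
forces are bounded independently of the frequency.

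\smallskip
\noindent
$\bullet$
Under Neumann conditions, the force does win. There are unbounded solutions, and a harmonic force of
fixed amplitude sustains periodic solutions whose energy diverges with the frequency.
Unbounded solutions also exist for each Galerkin truncation of the Dirichlet problem.
Our dissipative estimate therefore cannot be obtained by the usual route of estimates on
the Galerkin scheme.

\smallskip
The proof starts from the functionals of \cite{CDP}. The normalized average of $\eta$
splits $u$ into a part that is controlled by the dissipation and a part that moves slowly.
If a solution with energy $a^4$ dissipates only $O(a^2)$, these controls survive when we
rescale the amplitude and the time by $a$. In the limit the Laplacian disappears, and each
point of $\Omega$ carries its own nonlinear oscillator, while the gradient of the motion stays
bounded in the mean. Oscillators with different frequencies drift apart. Hence the frequency
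is the same at all points, and it is zero because of the boundary. The integral
inequalities of \cite{CDP} then turn this information into a contradiction.

Since the argument is indirect, it gives no explicit formula for the absorbing radius.
It does not cover nonlinearities that grow faster than a cubic.

\subsection*{Outline of the paper}
Sections~\ref{SGA} and~\ref{SPR} contain the assumptions and the basic properties of the solutions.
The results are stated in Section~\ref{SSR}. The integral inequalities are derived in
Section~\ref{SAF}, and the limit problem is analyzed in Section~\ref{SOS}.
We prove the dissipative estimate in Section~\ref{SDIS} and construct the attractors in
Section~\ref{SATT}. Section~\ref{SRES} contains the counterexamples.
A compactness lemma is proved in the Appendix.

\subsection*{Notation}
Let $\lambda_1$ be the first eigenvalue of $A$, and let $P_N$ be the orthogonal projection onto its first
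$N$ eigenfunctions. We write $\h^\sigma$ for the domain of $A^{\sigma/2}$, with inner product
$\l\cdot,\cdot\r_\sigma$ and norm $\|\cdot\|_\sigma$. Thus $\h^1=H_0^1(\Omega)$.
The bracket $\l\cdot,\cdot\r$ also denotes duality. We set
$$
\M^\sigma=L^2_\mu(\R^+;\h^{\sigma+1}),\qquad
\H^\sigma=\h^{\sigma+1}\times\h^\sigma\times\M^\sigma,
$$
and we drop the index when $\sigma=0$. The Hausdorff semidistance in $\H$ is denoted by $\di$.

\section{General Assumptions}
\label{SGA}

\subsection{Assumptions on $\boldsymbol g$ and $\boldsymbol f$}
The force $g\in L^1_{\rm loc}(\R;\h)$ is translation bounded, that is,
$$
\|g\|_\tb=\sup_{t\in\R}\int_t^{t+1}\|g(r)\|\d r<\infty.
$$
As in \cite{CDP}, the function $f\in\C^2(\R)$ vanishes at zero and satisfies
\begin{equation}
\label{HF}
|f''(v)|\leq c(1+|v|),\qquad\liminf_{|v|\to\infty}f'(v)>-\lambda_1.
\end{equation}
Choose $\lambda\in[0,\lambda_1)$ such that $f'+\lambda\geq0$ outside a bounded interval.
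Then choose a smooth function $b$, with $b(0)=0$ and $b'$ compactly supported,
such that $f'+\lambda+b'\geq0$ on $\R$. The function
$$
f_0(v)=f(v)+\lambda v+b(v)
$$
is nondecreasing, vanishes at zero and satisfies \eqref{HF}. Its primitive
$F_0(v)=\int_0^vf_0$ obeys $0\leq F_0(v)\leq f_0(v)v$. Moreover, the bound
$|f_0(v)|^{1/3}\leq C(1+|v|)$ gives
\begin{equation}
\label{F43}
|f_0(v)|^{4/3}\leq C\big(1+f_0(v)v\big).
\end{equation}
We put $\theta=1-\lambda/\lambda_1\in(0,1]$.

\subsection{Assumptions on the memory kernel}
The kernel $\mu:[0,\infty)\to[0,\infty)$ is absolutely continuous and not identically zero,
and for some $\delta>0$
\begin{equation}
\label{HMU}
\mu'(s)+\delta\mu(s)\leq0\quad\text{for a.e. }s>0.
\end{equation}
Its mass is $\kappa=\int_0^\infty\mu(s)\d s$. Note that $\int_0^\infty|\mu'(s)|\d s=\mu(0)$.

\section{The Process}
\label{SPR}

\noindent
For $f=0$ and $g=0$, system \eqref{EQ}-\eqref{ETA} generates a contraction semigroup on each
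$\H^\sigma$ (see e.g.\ \cite{DAF,CP}). By a solution we mean a continuous function
$$z(t)=(u(t),\pt u(t),\eta^t)\in\H$$
that satisfies the corresponding variation of constants formula. Then
$u$ is continuous in $\h^1$ and continuously differentiable in $\h$, and \eqref{EQ}
holds in $\h^{-1}$ for almost every $t$. We associate with a solution the effective force
$$h(t)=g(t)+b(u(t)),$$
the energy
$$
E(t)=\|u(t)\|_1^2-\lambda\|u(t)\|^2+\|\pt u(t)\|^2+\|\eta^t\|_\M^2+2\l F_0(u(t)),1\r,
$$
and the dissipation
$$
D(t)=-\int_0^\infty\mu'(s)\|\eta^t(s)\|_1^2\d s.
$$
Since $b$ is bounded, $\|h(t)\|\leq\|g(t)\|+c_b$ for a constant $c_b$ independent of the solution.
From \eqref{HF} and \eqref{HMU},
\begin{equation}
\label{EQUIV}
\theta\|z\|_\H^2\leq E\leq C\big(\|z\|_\H^2+\|z\|_\H^4\big),\qquad
\delta\|\eta\|_\M^2\leq D.
\end{equation}

\begin{proposition}
\label{WP}
For each $\tau\in\R$ and $z_\tau\in\H$ there is a unique solution $z(t)=S(t,\tau)z_\tau$
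on $[\tau,\infty)$, and the maps $S(t,\tau):\H\to\H$ are continuous.
If $\tau\leq t_1\leq t_2$, then
\begin{align}
\label{EN}
E(t_2)+\int_{t_1}^{t_2}D(t)\d t&\leq E(t_1)+2\int_{t_1}^{t_2}\|h(t)\|\sqrt{E(t)}\d t,\\
\label{SQ}
\sqrt{E(t_2)}&\leq\sqrt{E(t_1)}+\int_{t_1}^{t_2}\|h(t)\|\d t.
\end{align}
\end{proposition}

\begin{proof}
The map $f:\h^1\to\h$ is Lipschitz on bounded sets, which gives local existence,
uniqueness and continuous dependence. Regular solutions of the linear problem with
right-hand side $\gamma$ satisfy
$$\frac{\rm d}{{\rm d}t}\|z\|_\H^2+D=2\l\gamma,\pt u\r.$$
By density and the Fatou lemma, the integrated form of this identity holds as an inequality
for all data in $\H$ and all $\gamma\in L^1_{\rm loc}(\R;\h)$. We take
$\gamma=h+\lambda u-f_0(u)$ and use $\frac{\rm d}{{\rm d}t}\l F_0(u),1\r=\l f_0(u),\pt u\r$
to get \eqref{EN}. Inequality \eqref{SQ} follows by comparison, and it excludes blow-up.
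\end{proof}

\section{Statements of the Results}
\label{SSR}

\subsection{Dissipativity}
Our main result is the following.

\begin{theorem}
\label{MAIN}
For every $G\geq0$ there is $R_0=R_0(G)$ such that, if $\|g\|_\tb\leq G$, all the
solutions to \eqref{EQ}-\eqref{ETA} satisfy
$$
\sqrt{E(t)}\leq R_0+\max\big\{\sqrt{E(\tau)}-(t-\tau),\,0\big\},\quad\forall t\geq\tau.
$$
\end{theorem}

By \eqref{EQUIV}, the closed ball $\BB=\BB(G)$ of $\H$ with center zero and radius
$R_0/\sqrt\theta$ absorbs every bounded set, in a time independent of $\tau$ and $g$.
We will deduce the theorem from the next statement. It says that, at high energy,
the dissipation exceeds every multiple of $\sqrt E$.

\begin{proposition}
\label{KEY}
For every $G,K>0$ there is $R>0$ with the following property. If a solution satisfies
$$
\sqrt{E(\tau)}\geq R\qquad\text{and}\qquad\int_\tau^{\tau+1}\|h(t)\|\d t\leq G,
$$
then $\sqrt{E(\tau+1)}\leq\sqrt{E(\tau)}-K$.
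\end{proposition}

\subsection{The attractors}
We use the standard notions of \cite{CLR,CV}.

\begin{definition}
The \emph{pullback attractor} is the smallest family of compact sets $\mathcal A_t\subset\H$
such that $S(t,\tau)\mathcal A_\tau=\mathcal A_t$ for $t\geq\tau$ and
$$\lim_{\tau\to-\infty}\di\big(S(t,\tau)B,\mathcal A_t\big)=0$$
for every $t$ and every bounded $B\subset\H$. The \emph{uniform attractor} is the smallest
compact set $\mathcal A\subset\H$ such that, for every bounded $B\subset\H$,
$$\lim_{T\to\infty}\,\sup_{\tau\in\R}\,\di\big(S(\tau+T,\tau)B,\mathcal A\big)=0.$$
\end{definition}

\begin{theorem}
\label{ATT}
If $\|g\|_\tb\leq G$, the process has a pullback attractor, and $\mathcal A_t\subset\BB(G)$
for every $t$. If moreover
\begin{equation}
\label{SREG}
\lim_{N\to\infty}\|g-P_Ng\|_\tb=0,
\end{equation}
then it also has a uniform attractor $\mathcal A\subset\BB(G)$.
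\end{theorem}

Condition \eqref{SREG} is the $L^1$ version of the space regularity of Zelik \cite{ZEL}.
It holds for translation compact forces. It also holds for $g(t)=\alpha(t)g_0$, with
$g_0\in\h$ and $\alpha$ any bounded measurable function.
Since $\|g(\cdot/\eps)\|_\tb\leq2\|g\|_\tb$ for $\eps\in(0,1]$, we have at once

\begin{corollary}
\label{OSC}
Let $g_0$ and $g_1$ be translation bounded. The pullback attractors corresponding to the forces
$g_0(t)+g_1(t/\eps)$ lie in a ball of $\H$ independent of $\eps\in(0,1]$.
\end{corollary}

\subsection{Resonance}
Let $f(u)=u^3$. The \emph{Neumann problem} is obtained from \eqref{EQ} by replacing
$A$, in both places, with $I-\Delta$ subject to Neumann boundary conditions.
This operator is strictly positive, and the memory damps all its modes.
The \emph{Galerkin truncation} of order $N$ is the Dirichlet problem posed in $P_N\h$,
with $u^3$ replaced by $P_Nu^3$. The kernel is any kernel as in Section~\ref{SGA}.

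\begin{theorem}
\label{UNB}
Consider the Neumann problem, or any Galerkin truncation of the Dirichlet problem.
There are a bounded continuous force $g$, with values in a finite-dimensional space,
and a solution such that $\|z(t)\|_\H\to\infty$ as $t\to\infty$.
\end{theorem}

The next result shows that Corollary~\ref{OSC} depends on the boundary condition as well,
even for harmonic forces.

\begin{theorem}
\label{HARM}
Consider the Neumann problem with $g(t)=G\cos(t/\eps)$, where $G$ is a sufficiently large constant.
For every small $\eps>0$ there is a solution of period $2\pi\eps$ with
$\max_t\|\pt u(t)\|\geq c\,\eps^{-2}$, where $c>0$ is independent of $\eps$.
\end{theorem}

\subsection*{Constants}
The letter $C$ stands for positive constants that may change from line to line.
They may depend on $\Omega$, $\mu$ and $f$. Any further dependence is specified in each section.

\section{Some Auxiliary Functionals}
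\label{SAF}

\noindent
Given a solution, we split $u=w+y$, where
$$
w(t)=\frac1\kappa\int_0^\infty\mu(s)\eta^t(s)\d s,\qquad
y(t)=\frac1\kappa\int_0^\infty\mu(s)u(t-s)\d s.
$$
Equation \eqref{EQ} becomes
\begin{equation}
\label{EQW}
\ptt u+Au-\lambda u+\kappa Aw+f_0(u)=h.
\end{equation}
The dissipation controls the size of $w$ and the speed of $y$.

\begin{lemma}
\label{WY}
The function $y$ is locally absolutely continuous in $\h^1$, and for almost every $t$
$$
\|w\|_1^2+\|y\|_1^2\leq CE,\qquad\|w\|_1^2+\|\pt y\|_1^2\leq CD.
$$
The first inequality holds for every $t$.
\end{lemma}

\begin{proof}
The H\"older inequality gives $\kappa\|w\|_1^2\leq\|\eta\|_\M^2$. Together with
\eqref{EQUIV}, this proves all the bounds but the one on $\pt y$.
Write $\kappa y(t)=\int_{-\infty}^t\mu(t-r)u(r)\d r$. By the Fubini theorem,
\begin{align*}
\kappa y(t_2)-\kappa y(t_1)
&=\int_{t_1}^{t_2}\Big[\mu(0)u(t)+\int_0^\infty\mu'(s)u(t-s)\d s\Big]\d t\\
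&=-\int_{t_1}^{t_2}\!\!\int_0^\infty\mu'(s)\eta^t(s)\d s\d t.
\end{align*}
The integrals converge absolutely, because
$\int_0^\infty|\mu'(s)|\|\eta^t(s)\|_1\d s\leq\sqrt{\mu(0)D(t)}$ and $D$ is locally summable.
The same inequality gives $\kappa^2\|\pt y\|_1^2\leq\mu(0)D$.
\end{proof}

Up to a factor $2$, the two functionals of \cite[Section~5]{CDP} are
$$
\Phi=\l u,\pt u\r,\qquad\Psi=-\l w,\pt u\r.
$$
We need their integral inequalities with a weight in time, and with the nonlinear terms
left unestimated. All the other terms are bounded by
$$
\RR(t)=\sqrt{E(t)}\,\Big(\sqrt{D(t)}+\|h(t)\|\Big).
$$

\begin{lemma}
\label{PP}
Let $\tau\leq t_1<t_2$, and let $\chi\in\C^1([t_1,t_2])$ be nonnegative. Then
\begin{align}
\label{IPHI}
\Big[\chi\Phi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\chi\big(\theta\|u\|_1^2+\l f_0(u),u\r\big)\d t
&\leq\int_{t_1}^{t_2}\big(\chi\|\pt u\|^2+\chi'\Phi+C\chi\RR\big)\d t,\\
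\label{IPSI}
\Big[\chi\Psi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\chi\|\pt u\|^2\d t
&\leq\int_{t_1}^{t_2}\big(\chi\l f_0(u),w\r+\chi'\Psi+C\chi\RR\big)\d t.
\end{align}
\end{lemma}

\begin{proof}
On $[t_1,t_2]$, both $u$ and $w$ are continuous in $\h^1$ with derivative in $L^2(t_1,t_2;\h)$,
while $\pt u$ is continuous in $\h$ with derivative in $L^1(t_1,t_2;\h^{-1})$.
Hence $\Phi$ and $\Psi$ are absolutely continuous. From \eqref{EQW} and $\pt w=\pt u-\pt y$,
\begin{align*}
\Phi'&=\|\pt u\|^2-\|u\|_1^2+\lambda\|u\|^2-\l f_0(u),u\r-\kappa\l w,u\r_1+\l h,u\r,\\
\Psi'&=-\|\pt u\|^2+\l f_0(u),w\r+\l\pt y,\pt u\r+\l u+\kappa w,w\r_1-\l\lambda u+h,w\r.
\end{align*}
By Lemma~\ref{WY}, the last two terms of the first line and the last three terms of the second
are bounded by $C\RR$. We multiply by $\chi$ and integrate.
\end{proof}

\section{A Continuum of Oscillators}
\label{SOS}

\noindent
In this section, $\varphi:\R\to\R$ is a nondecreasing and locally Lipschitz function that
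takes both signs and satisfies $|\varphi(v)|\leq c|v|^3$. The constants may depend on $c$.
We consider the ordinary differential equation
\begin{equation}
\label{ODE}
q''(r)+\varphi(q(r))=0,\quad r\in\R.
\end{equation}
The following rigidity property is the only place where the Dirichlet condition is essential.

\begin{proposition}
\label{RIG}
Let $Y\in L^2_{\rm loc}(\R;\h^1)$ satisfy
\begin{equation}
\label{MEAN}
\sup_{L>0}\frac1{2L}\int_{-L}^L\|Y(r)\|_1^2\d r=\Lambda<\infty.
\end{equation}
Suppose that, for almost every $x\in\Omega$, the function $Y(\cdot,x)$ differs by a constant
from a solution to \eqref{ODE}. Then $Y$ is independent of $r$.
\end{proposition}

We first show that the solutions to \eqref{ODE} are dominated by their first harmonic.

\begin{lemma}
\label{FOU}
Every nonconstant solution $q$ to \eqref{ODE} is periodic. If $2\pi/\omega$ is its least period and
$$
c_j=\frac\omega{2\pi}\bigg|\int_0^{2\pi/\omega}q(r)\e^{-ij\omega r}\d r\bigg|,
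$$
then $c_j\leq c_1/j^2$ for every $j\geq1$, and $\omega\leq Cc_1$.
\end{lemma}

\begin{proof}
The potential $\int_0^v\varphi$ is convex and nonnegative, and it diverges as $|v|\to\infty$.
A nonconstant solution has positive energy. The potential equals this energy at exactly two points
$v_-<0<v_+$, at which $\varphi\neq0$. Hence $q$ oscillates periodically between $v_-$ and $v_+$.
After a translation, $q$ is even and decreases on $[0,\pi/\omega]$.
The function $p(\vartheta)=\varphi(q(\vartheta/\omega))$ is then even, Lipschitz, and
nonincreasing on $[0,\pi]$. From \eqref{ODE} and an integration by parts,
$$
j^2\omega^2c_j=\frac1\pi\bigg|\int_0^\pi p(\vartheta)\cos j\vartheta\d\vartheta\bigg|
=\frac1{\pi j}\bigg|\int_0^\pi|p'(\vartheta)|\sin j\vartheta\d\vartheta\bigg|.
$$
Since $|\sin j\vartheta|\leq j\sin\vartheta$ on $[0,\pi]$, we get $j^2c_j\leq c_1$. Consequently
$$
\max|q|\leq v_+-v_-\leq4\sum_{j\geq1}c_j\leq7c_1.
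$$
In particular $c_1>0$, and $\omega^2c_1\leq\max|p|\leq Cc_1^3$.
\end{proof}

We write $\omega(q)$ and $c_j(q)$ for these quantities, and we set them equal to zero
when $q$ is constant.

\begin{lemma}
\label{SEP}
Let $q_1,q_2$ solve \eqref{ODE}, with $\omega(q_1)\neq\omega(q_2)$. Then, for every $\zeta\in\R$,
$$
\liminf_{L\to\infty}\frac1{2L}\int_{-L}^L|q_1(r)-q_2(r)-\zeta|^2\d r
\geq\frac1C\max\big\{\omega(q_1),\omega(q_2)\big\}^2.
$$
\end{lemma}

\begin{proof}
We may assume $c_1(q_1)\geq c_1(q_2)$. Then $q_1$ is not constant, and $\omega=\omega(q_1)>0$.
The mean value over $\R$ of $q_1(r)\e^{-i\omega r}$ has modulus $c_1(q_1)$.
The mean value of $(q_2(r)+\zeta)\e^{-i\omega r}$ is zero unless $\omega=j\omega(q_2)$ for some
integer $j$. In that case $j\geq2$, and its modulus is $c_j(q_2)\leq c_1(q_1)/4$.
By the Cauchy-Schwarz inequality, the left-hand side is at least $\frac9{16}c_1(q_1)^2$.
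Lemma~\ref{FOU} bounds both frequencies by $Cc_1(q_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RIG}]
Extend $Y$ by zero outside $\Omega$. Because of the Dirichlet condition, $Y(r)\in H^1(\R^3)$.
For almost every $x\in\R^3$, let $\omega(x)$ be the frequency of $Y(\cdot,x)$.
Fix $\omega_0>0$ and consider
$$
O=\{x:\omega(x)>\omega_0\}\subset\Omega.
$$
This set is measurable. Indeed, the functions having a period in a given compact subinterval
of $(0,\infty)$ form a closed subset of $\C(\R)$, and so do the constants.

Let $e\in\R^3$. If exactly one of the points $x$ and $x+e$ belongs to $O$, Lemma~\ref{SEP} applies to
the corresponding solutions. By the Fatou lemma and \eqref{MEAN}, the measure $m(e)$ of the symmetric
difference of $O$ and $O-e$ satisfies
$$
\omega_0^2\,m(e)\leq C\liminf_{L\to\infty}\frac1{2L}\int_{-L}^L\!\int_{\R^3}|Y(r,x+e)-Y(r,x)|^2\d x\d r
\leq C\Lambda|e|^2.
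$$
We now use a classical argument (cf.\ \cite{BRE}). The function $m$ is subadditive, so
$$m(e)\leq Nm(e/N)\leq\frac{C\Lambda|e|^2}{\omega_0^2N}$$
for every integer $N\geq1$. Thus $m\equiv0$. When $|e|$ exceeds the diameter of $\Omega$, we have
$m(e)=2|O|$. Hence $O$ is a null set for every $\omega_0>0$, and $\omega=0$ almost everywhere.
\end{proof}

\section{Dissipativity: Proof of Theorem \ref{MAIN}}
\label{SDIS}

\noindent
We begin with Proposition~\ref{KEY}. Suppose that it fails for some $G$ and $K$.
After a translation in time, there is a sequence of solutions $u_n$ on $[0,1]$, possibly with different
forces, such that
$$
E_n(0)=a_n^4\to\infty,\qquad\int_0^1\|h_n\|\d t\leq G,\qquad\sqrt{E_n(1)}>a_n^2-K.
$$
In this section $C$ may depend on $G$ and $K$, but not on $n$. We take $n$ large,
and we pass to subsequences without relabeling.

\subsection*{I. The energy is almost constant}
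Applying \eqref{SQ} on $[0,t]$ and on $[t,1]$, we find $|\sqrt{E_n(t)}-a_n^2|\leq G+K$. Then \eqref{EN} gives
\begin{equation}
\label{B1}
\frac12a_n^4\leq E_n(t)\leq2a_n^4\quad\text{on }[0,1],\qquad\int_0^1D_n\d t\leq Ca_n^2.
\end{equation}
In particular $\int_0^1\RR_n\d t\leq Ca_n^3$. From \eqref{IPHI} with $\chi=1$,
\begin{equation}
\label{B2}
\int_0^1\l f_0(u_n),u_n\r\d t\leq Ca_n^4.
\end{equation}
Next, we observe that
$$
E\leq\frac2\theta\big(\theta\|u\|_1^2+\l f_0(u),u\r\big)+\|\pt u\|^2+\frac1\delta D,
\qquad|\Phi|\leq C\sqrt E\,\|\pt u\|.
$$
We use \eqref{IPHI} again, now with a fixed $\chi$ of unit integral supported in $(0,1)$.
Writing $I_n=\int_0^1\|\pt u_n\|^2\d t$, we obtain
$$
\frac12a_n^4\leq\int_0^1\chi E_n\d t\leq C\big(I_n+a_n^2\sqrt{I_n}+a_n^3\big).
$$
Hence $I_n\geq c_0a_n^4$ for some $c_0\in(0,1)$ independent of $n$.

\subsection*{II. Choice of a base time}
For $0\leq t\leq1-1/a_n$, let
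$$
k_n(t)=a_n^{-3}\int_t^{t+1/a_n}\|\pt u_n\|^2\d t'.
$$
Then $k_n\leq2$, and the integral of $k_n$ is at least $c_0-4/a_n\geq3c_0/4$.
So the set where $k_n\geq c_0/4$ has measure at least $c_0/4$.
By \eqref{B1}-\eqref{B2}, the nonnegative functions
$$
d_n=a_n^{-2}D_n+a_n^{-4}\l f_0(u_n),u_n\r,
$$
extended by zero outside $[0,1]$, are bounded in $L^1(\R)$. By the Hardy-Littlewood inequality,
there is a constant $C$ such that the maximal function of $d_n$ exceeds $C$ only on a set of
measure less than $c_0/8$. Therefore we can pick $t_n\in[c_0/16,1-c_0/16]$ with
\begin{equation}
\label{BASE}
k_n(t_n)\geq\frac{c_0}4\qquad\text{and}\qquad
\int_{t_n-\rho}^{t_n+\rho}d_n\d t\leq C\rho,\quad\forall\rho>0.
\end{equation}

\subsection*{III. Rescaling}
For $|r|\leq c_0a_n/16$ and $t=t_n+r/a_n$, we define
$$
U_n(r)=\frac{u_n(t)}{a_n},\qquad W_n(r)=\frac{w_n(t)}{a_n},\qquad
Z_n=\frac{y_n(t_n)}{a_n},\qquad Y_n(r)=U_n(r)-Z_n.
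$$
Note that $Z_n\in\h^1$ does not depend on $r$. We also set
$$
\varphi_n(v)=a_n^{-3}f_0(a_nv),\qquad\xi_n=\varphi_n(U_n),\qquad H_n(r)=a_n^{-3}h_n(t).
$$
With the prime denoting the derivative in $r$, equation \eqref{EQW} reads
\begin{equation}
\label{EQN}
Y_n''+\xi_n+a_n^{-2}\big(AZ_n+AY_n+\kappa AW_n-\lambda U_n\big)=H_n,
\end{equation}
where $\int\|H_n\|\d r\leq Ga_n^{-2}$. From \eqref{B1}, \eqref{BASE} and Lemma~\ref{WY},
for every fixed $L>0$ and all large $n$,
\begin{gather}
\label{R1}
\|Y_n'\|\leq C,\qquad\|U_n\|_1+\|Z_n\|_1\leq Ca_n,\\
\label{R2}
\int_{-L}^L\big(\|W_n\|_1^2+\l\xi_n,U_n\r\big)\d r\leq CL,\\
\label{R3}
\sup_{|r|\leq L}\|Y_n(r)-W_n(r)\|_1\leq\frac C{a_n}\int_{|t-t_n|\leq L/a_n}\sqrt{D_n}\d t\leq\frac{CL}{a_n},\\
\label{R4}
\int_0^1\|Y_n'\|^2\d r\geq\frac{c_0}4.
\end{gather}
Here $C$ is independent of $L$.

\subsection*{IV. Passage to the limit}
Let $Q_L=(-L,L)\times\Omega$. By \eqref{R1}-\eqref{R3}, the sequence $Y_n$ is bounded in
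$L^2(-L,L;\h^1)\cap W^{1,\infty}(-L,L;\h)$. By \eqref{F43},
$$|\xi_n|^{4/3}\leq C\big(a_n^{-4}+\xi_nU_n\big),$$
so $\xi_n$ is bounded in $L^{4/3}(Q_L)$. Lemma~A of the Appendix and a diagonal argument
provide functions $Y$ and $\xi$ on $\R\times\Omega$ such that, for every $L$,
\begin{equation}
\label{CONV}
\begin{gathered}
Y_n\to Y\quad\text{and}\quad W_n\to Y\quad\text{in }L^4(Q_L),\\
Y_n'\rightharpoonup Y'\quad\text{in }L^2(Q_L),\qquad\xi_n\rightharpoonup\xi\quad\text{in }L^{4/3}(Q_L).
\end{gathered}
\end{equation}
By \eqref{R2} and lower semicontinuity, $Y$ satisfies \eqref{MEAN}.
The term of \eqref{EQN} carrying the factor $a_n^{-2}$ is $O(1/a_n)$ in $L^2(-L,L;\h^{-1})$. Hence
\begin{equation}
\label{LIM}
Y''+\xi=0
\end{equation}
in the sense of distributions. By the Fubini theorem, for almost every $x$ the function $Y(\cdot,x)$ is
of class $\C^1$ and solves \eqref{LIM} on $\R$.

Finally, $\varphi_n(0)=0$ and $0\leq\varphi_n'(v)\leq C(a_n^{-2}+v^2)$. So $\varphi_n$ converges
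locally uniformly to a nondecreasing and locally Lipschitz function $\varphi$, with
$|\varphi(v)|\leq C|v|^3$.

\subsection*{V. The limit is at rest}
We claim that $Y'=0$. The only bound we have on the gradient of $Z_n$ is the one in \eqref{R1}, so the
identification of $\xi$ requires some care. There are two cases.

\smallskip
\noindent
{\it Case 1: $\varphi$ does not change sign.}
Suppose $\varphi\geq0$, the other possibility being symmetric. Then $\varphi=0$ on $(-\infty,0]$.
For every $M>0$, the negative part of $\xi_n$ satisfies
$$
\xi_n^-\leq|\varphi_n(-M)|+\frac1M\,\xi_nU_n.
$$
We integrate over $Q_L$ and use \eqref{R2}. Letting first $n\to\infty$ and then $M\to\infty$, we get $\xi\geq0$.
Thus $Y(\cdot,x)$ is concave on $\R$ for almost every $x$. On the other hand, \eqref{MEAN} and the Fatou lemma give
$$
\liminf_{L\to\infty}\frac1{2L}\int_{-L}^L|Y(r,x)|^2\d r<\infty
$$
for almost every $x$. A concave function with this property is constant.

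\smallskip
\noindent
{\it Case 2: $\varphi$ takes both signs.}
Now $|\varphi_n(v)|$ is bounded away from zero for large $|v|$ and $n$. By \eqref{R2},
$U_n$ is bounded in $L^1(Q_1)$, and so $Z_n=U_n-Y_n$ is bounded in $L^1(\Omega)$.
Therefore $Z_n$ generates a Young measure, that is, a family of probability measures $\nu_x$ on $\R$
(see \cite{BALL,MUL}).

The convergence of $Y_n$ and $\varphi_n$, together with the bound on $Z_n$, implies that
$\xi_n-\varphi(Z_n+Y)\to0$ in measure on $Q_L$. Hence the pair $(Z_n,\xi_n)$ generates, at the point $(r,x)$,
the image of $\nu_x$ under the map $\zeta\mapsto(\zeta,\varphi(\zeta+Y(r,x)))$.
Since $\xi_n$ is equi-integrable, for every bounded continuous function $\beta$ we have
\begin{equation}
\label{YM}
\xi_n\beta(Z_n)\rightharpoonup\int_\R\varphi(\zeta+Y(r,x))\beta(\zeta)\d\nu_x(\zeta)\quad\text{in }L^1(Q_L).
\end{equation}
The choice $\beta=1$ gives $\xi(r,x)=\int_\R\varphi(\zeta+Y(r,x))\d\nu_x(\zeta)$.

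We next use a monotonicity argument of Minty type. Let $\beta=\arctan$, and let
$\chi\in\C_c^\infty(\R)$ be nonnegative. The function $\beta(Z_n)$ is uniformly bounded, and
$$
\beta(Z_n)\in\h^1,\qquad\|\beta(Z_n)\|_1\leq Ca_n,\qquad\l Z_n,\beta(Z_n)\r_1\geq0.
$$
Test \eqref{EQN} with $\chi(r)\beta(Z_n)$. The term containing $AZ_n$ is nonnegative.
By \eqref{R1}-\eqref{R3}, those containing $AY_n$, $AW_n$, $\lambda U_n$ and $H_n$ are $O(1/a_n)$. Thus
$$
\limsup_{n\to\infty}\int_\R\big(\chi''\l Y_n,\beta(Z_n)\r+\chi\l\xi_n,\beta(Z_n)\r\big)\d r\leq0.
$$
We compute the limit by means of \eqref{CONV}, \eqref{LIM} and \eqref{YM}. The result is
$$
\int_\R\int_\Omega\chi(r)\Gamma(r,x)\d x\d r\leq0,
$$
where
\begin{align*}
\Gamma&=\int_\R\varphi(\zeta+Y)\beta(\zeta)\d\nu_x(\zeta)-\xi\int_\R\beta(\zeta)\d\nu_x(\zeta)\\
&=\frac12\iint_{\R^2}\big[\varphi(\zeta+Y)-\varphi(\zeta'+Y)\big]\big[\beta(\zeta)-\beta(\zeta')\big]
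\d\nu_x(\zeta)\d\nu_x(\zeta').
\end{align*}
The last integrand is nonnegative, so $\Gamma=0$ almost everywhere. As $\beta$ is strictly increasing and
$\varphi$ is continuous, for almost every $(r,x)$ the function $\zeta\mapsto\varphi(\zeta+Y(r,x))$
is constant on the support of $\nu_x$. Its value there is $\xi(r,x)$.
Hence, for almost every $x$ and any $\zeta$ in the support of $\nu_x$, equation \eqref{LIM} says that
$q=\zeta+Y(\cdot,x)$ solves \eqref{ODE}. Proposition~\ref{RIG} gives $Y'=0$.

\subsection*{VI. Conclusion of the proof of Proposition \ref{KEY}}
Since $Y'=0$, we also have $\xi=0$ by \eqref{LIM}. Take a nonnegative $\chi\in\C_c^\infty(-2,2)$ equal to $1$ on $[0,1]$,
and apply \eqref{IPSI} with the weight $\chi(a_n(t-t_n))$. By \eqref{B1} and \eqref{BASE},
$$
\int_{|t-t_n|\leq2/a_n}\RR_n\d t\leq Ca_n^2.
$$
After a change of variable and a division by $a_n^3$, we obtain
$$
\int_\R\chi\|Y_n'\|^2\d r\leq\int_\R\big(\chi\l\xi_n,W_n\r-\chi'\l W_n,Y_n'\r\big)\d r+\frac C{a_n}.
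$$
By \eqref{CONV}, the right-hand side tends to zero. This contradicts \eqref{R4}.
\qed

\subsection*{Proof of Theorem \ref{MAIN}}
Let $G_1=G+c_b+1$, which bounds the integral of $\|h\|$ on every interval of unit length.
Let $R$ be given by Proposition~\ref{KEY} for the constants $G_1$ and $K=1$. Put $e_j=\sqrt{E(\tau+j)}$.
If $e_j\geq R$, then $e_{j+1}\leq e_j-1$. Otherwise $e_{j+1}\leq R+G_1$ by \eqref{SQ}. By induction,
$$e_j\leq\max\{e_0-j,\,R+G_1\}.$$
For $t\in[\tau+j,\tau+j+1]$, inequality \eqref{SQ} gives $\sqrt{E(t)}\leq e_j+G_1$.
The theorem follows with $R_0=R+2G_1+1$.
\qed

\section{The Attractors: Proof of Theorem \ref{ATT}}
\label{SATT}

\noindent
We use the decomposition of the solutions that is customary for critical nonlinearities
(see \cite{ACH} and \cite[Section~7]{CDP}). We need it only on finite intervals, so no
dissipation integral is required. Here the constants may depend on $G$, and $C_T$ also depends on $T$.

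\begin{lemma}
\label{AC}
There are $C,\gamma>0$ with the following property. Let $T>0$, and let $\mathcal G$ be a set of forces
with $\|g\|_\tb\leq G$ and
\begin{equation}
\label{TAIL}
\lim_{N\to\infty}\,\sup_{g\in\mathcal G}\int_0^T\|g-P_Ng\|\d t=0.
\end{equation}
Then there is a compact set $\mathcal K\subset\H$ such that
$\di(S(T,0)\BB,\mathcal K)\leq C\e^{-\gamma T}$ for every $g\in\mathcal G$.
\end{lemma}

\begin{proof}
Let $z(t)=S(t,0)z_0$ with $z_0\in\BB$. By Theorem~\ref{MAIN}, $\|z(t)\|_\H\leq C$ for all $t\geq0$.
Let $z_1(t)$, with first component $u_1$, be the solution with datum $z_0$ of the problem in which
$g=0$ and $f$ is replaced by $f_0$. According to \cite[Corollary~4.3]{CDP}, if the force is zero and
the nonlinearity satisfies \eqref{HF} with $\inf f'>-\lambda_1$, then the solutions decay exponentially,
uniformly on bounded sets. Hence
$$\|z_1(t)\|_\H\leq C\e^{-\gamma t}.$$
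It remains to show that the values $z_2(T)=z(T)-z_1(T)$ form a totally bounded set.

The function $z_2=(u_2,\pt u_2,\eta_2)$ has zero initial datum and solves the linear equation
\begin{equation}
\label{LIN}
\ptt u_2+Au_2+\int_0^\infty\mu(s)A\eta_2(s)\d s+Vu_2=\lambda u+b(u)+g,
\end{equation}
where $V=\int_0^1f_0'(u_1+\vartheta u_2)\d\vartheta$. By \eqref{HF}, $V(t)$ is uniformly bounded in
$W^{1,3/2}(\Omega)$, hence in $L^3(\Omega)$ and in $H^{1/2}(\Omega)$.
In three dimensions the product is continuous from $H^{1/2}\times H^{5/4}$ to $H^{1/4}$,
and $\h^{1/4}=H^{1/4}(\Omega)$. Therefore
$$\|Vv\|_\sigma\leq C\|v\|_{\sigma+1}\quad\text{for }\sigma=0\text{ and }\sigma=1/4.$$
For both values of $\sigma$, the variation of constants formula and the Gronwall lemma show that
a right-hand side $k\in L^1(0,T;\h^\sigma)$ in \eqref{LIN} produces, from the zero datum, a unique solution,
whose $\H^\sigma$-norm on $[0,T]$ is at most $C_T\|k\|_{L^1(0,T;\h^\sigma)}$.

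Split the right-hand side of \eqref{LIN} into $g-P_Ng$ and $\lambda u+b(u)+P_Ng$.
By \eqref{TAIL}, the contribution of the first part is uniformly small in $\H$ when $N$ is large.
For fixed $N$, the second part is bounded in $L^1(0,T;\h^{1/4})$. So the first component $v$ of its
contribution is bounded in $\C([0,T],\h^{5/4})\cap\C^1([0,T],\h^{1/4})$.
Then $v$ ranges in a relatively compact subset of $\C([0,T],\h^1)$, and $\pt v(T)$ in a relatively
compact subset of $\h$. The history at time $T$ is $s\mapsto v(T)-v(T-s)$, with $v=0$ for negative times.
As an element of $\M$, it depends continuously on $v\in\C([0,T],\h^1)$. This proves the total boundedness.
\end{proof}

\subsection*{Proof of Theorem \ref{ATT}}
Let $z_n$ be a bounded sequence in $\H$, and let $t_n-\tau_n\to\infty$. Assume either that $t_n$ is
independent of $n$, or that \eqref{SREG} holds. In both cases, for each $T>0$, the forces
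$g(t_n-T+\cdot)$ satisfy \eqref{TAIL}. For large $n$, Theorem~\ref{MAIN} gives
$S(t_n-T,\tau_n)z_n\in\BB$. By Lemma~\ref{AC}, the points $S(t_n,\tau_n)z_n$ eventually lie within
$C\e^{-\gamma T}$ of a compact set. Since $T$ is arbitrary, they form a relatively compact sequence.

Thus the process is pullback asymptotically compact, and it is uniformly asymptotically compact under \eqref{SREG}.
For a continuous process with a bounded uniformly absorbing set, the first property yields the pullback attractor
\cite[Chapter~2]{CLR}, and the second yields the uniform attractor \cite[Chapter~VII]{CV}.
Both consist of limits of sequences as above, so they are contained in $\BB$.
\qed

\section{Resonance: Proofs of Theorems \ref{UNB} and \ref{HARM}}
\label{SRES}

\noindent
For the Neumann problem, the functions that are constant in space form an invariant subspace,
on which the elliptic operator is the identity. So all the problems of this section take place in a
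finite-dimensional space $X$, which is either the space of constants or $P_N\h$.
We keep writing $A$ for the elliptic operator and $\|\cdot\|_1$ for the associated norm,
and we denote by $P$ the orthogonal projection onto $X$. All norms on $X$ are equivalent,
and the constants may depend on $X$.

\subsection*{Proof of Theorem \ref{UNB}}
Define
$$
J=1+\|\pt u\|^2+(1+\kappa)\|u\|_1^2+\frac12\|u\|_{L^4}^4.
$$
We construct the force through the feedback law
$$g=\frac{G\,\pt u}{\sqrt J},$$
where $G>0$ will be chosen below. This is a locally Lipschitz function of $(u,\pt u)$ with $\|g\|\leq G$.
The closed-loop problem with data $u(0)=0$, $\eta^0=0$ and $\pt u(0)\in X$ therefore has a global solution.
Along it, $g$ is a bounded continuous function of $t\geq0$, which we extend by $g(0)$ to $t<0$.
The equation reads
\begin{equation}
\label{FD}
\ptt u+(1+\kappa)Au+Pu^3=g+\kappa Ay,\qquad\kappa y(t)=\int_0^t\mu(s)u(t-s)\d s.
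\end{equation}

Fix an integer $j\geq0$ and let $M$ be the maximum of $J$ on $[0,j+1]$. Since $X$ is finite-dimensional,
$$\|u\|_1+\|y\|_1+\|\pt y\|_1\leq CM^{1/4}\quad\text{on }[0,j+1].$$
We multiply \eqref{FD} by $2\pt u$, and we integrate the term containing $y$ by parts in time.
For $t\in[j,j+1]$, this gives
\begin{equation}
\label{J1}
\bigg|J(t)-J(j)-2G\int_j^t\frac{\|\pt u\|^2}{\sqrt J}\d t'\bigg|\leq C_1\sqrt M,
\end{equation}
with $C_1$ independent of $G$ and $j$. Multiplying \eqref{FD} by $u$, we get instead
\begin{equation}
\label{J2}
\int_j^{j+1}J\d t\leq2\int_j^{j+1}\|\pt u\|^2\d t+C(1+G)M^{3/4}.
\end{equation}
Choose $G$ so that $G/(4\sqrt2)\geq\sqrt2\,C_1+1$, and then choose $J(0)$ large in terms of $G$.

Assume that $J(j)\geq J(0)$ and $J\leq2J(j)$ on $[0,j]$. This is true for $j=0$.
If $M>2J(j)$, then \eqref{J1} gives $M\leq M/2+(2G+C_1)\sqrt M$, which is impossible for $J(0)$ large.
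So $M\leq2J(j)$. For $J(0)$ large, \eqref{J1} now shows that $J\geq J(j)/2$ on $[j,j+1]$,
and \eqref{J2} yields
$$\int_j^{j+1}\|\pt u\|^2\d t\geq\frac{J(j)}8.$$
Returning to \eqref{J1}, we conclude that
$$
J(j+1)-J(j)\geq\Big(\frac G{4\sqrt2}-\sqrt2\,C_1\Big)\sqrt{J(j)}\geq\sqrt{J(j)}.
$$
Hence the assumption holds for $j+1$. By induction $J(t)\to\infty$, and so $\|z(t)\|_\H\to\infty$.
\qed

\subsection*{Proof of Theorem \ref{HARM}}
We use a Lyapunov-Schmidt reduction, as in the classical theory of the Duffing oscillator.
We look for a solution $u(t)=\eps^{-1}q(t/\eps+\phi)$, constant in space, with $\phi\in\R$ and $q(r+\pi)=-q(r)$.
Setting
$$K_\eps q(r)=\int_0^\infty\mu(s)q(r-s/\eps)\d s,$$
we have to solve, with $\beta=0$, the equation
\begin{equation}
\label{LS}
q''+q^3+\eps^2(1+\kappa)q-\eps^2K_\eps q=\eps^3G\cos(r-\phi)+\beta q_0'.
\end{equation}
Here $q_0$ is a solution to $q_0''+q_0^3=0$ of least period $2\pi$, which exists by scaling and is $\pi$-antiperiodic.

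Let $X^k$ be the space of $\pi$-antiperiodic functions in $H^k_{\rm loc}(\R)$. The linearized equation
$p''+3q_0^2p=0$ has the solutions $q_0'$ and $q_0+rq_0'$, and the second one is unbounded.
So the selfadjoint operator $p\mapsto p''+3q_0^2p$ on $X^0$ has kernel $\R q_0'$, and the map
$$(p,\beta)\mapsto p''+3q_0^2p-\beta q_0'$$
is an isomorphism from $\{p\in X^2:p\perp q_0'\}\times\R$ onto $X^0$. The norm of $K_\eps$ on $X^0$ is at most $\kappa$.
For fixed $G$ and small $\eps$, the contraction principle gives a solution $(q,\beta)$ to \eqref{LS}
that depends continuously on $\phi$, with $q-q_0=O(\eps^2)$ in $X^2$ uniformly in $\phi$.

Multiply \eqref{LS} by $q'$ and integrate over a period. We obtain
$$
\beta\int_0^{2\pi}q_0'q'\d r=\eps^2\int_0^{2\pi}q\,K_\eps q'\d r-\eps^3G\int_0^{2\pi}\cos(r-\phi)q'\d r.
$$
An integration by parts in $s$ shows that
$$K_\eps q'(r)=\eps\mu(0)q(r)+\eps\int_0^\infty\mu'(s)q(r-s/\eps)\d s.$$
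Hence the first term on the right has modulus at most $2\eps^3\mu(0)\int_0^{2\pi}q^2\d r$.
As $\phi$ varies, $\int_0^{2\pi}\cos(r-\phi)q_0'\d r$ attains the values $\pm2\pi c_1(q_0)$,
and $c_1(q_0)>0$ by Lemma~\ref{FOU}. If
$$
\pi c_1(q_0)\,G>\mu(0)\int_0^{2\pi}q_0^2\d r,
$$
then $\beta$ takes both signs for all small $\eps$, and it vanishes for some $\phi$.
The corresponding solution has period $2\pi\eps$ and velocity $\eps^{-2}q'(t/\eps+\phi)$,
where $q'\to q_0'$ uniformly as $\eps\to0$.
\qed

\section*{Appendix\\ A Compact Embedding}

\noindent
In four variables the embedding $H^1\subset L^4$ is not compact. The uniform bound on the
time derivative restores compactness.

\begin{lemmaA}
Let $I$ be a bounded interval. A bounded subset of $L^2(I;\h^1)\cap W^{1,\infty}(I;\h)$ is
relatively compact in $L^4(I\times\Omega)$.
\end{lemmaA}

\begin{proof}
Let $Y$ belong to the given set. For $j\geq0$, let $Y_j$ be its spectral projection onto the eigenvalues of $A$
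in $[4^j\lambda_1,4^{j+1}\lambda_1)$, and put $m_j(r)=\|Y_j(r)\|$. With constants depending only on $I$, $\Omega$ and the set,
$$|m_j'|\leq C,\qquad\int_Im_j^2\d r\leq C4^{-j}.$$
It follows that
$$
\max_Im_j^3\leq\min_Im_j^3+3\int_Im_j^2|m_j'|\d r\leq C4^{-j}.
$$
By the H\"older and Sobolev inequalities,
$\|Y_j\|_{L^4}\leq\|Y_j\|^{1/4}\|Y_j\|_{L^6}^{3/4}\leq C2^{3j/4}m_j$. Therefore
$$
\int_I\|Y_j\|_{L^4}^4\d r\leq C2^{3j}\max_Im_j^2\int_Im_j^2\d r\leq C2^{-j/3}.
$$
So the series $\sum_jY_j$ converges in $L^4(I\times\Omega)$, uniformly on the set.
Each partial sum takes values in a finite-dimensional space, and it ranges in a relatively compact set
by the Ascoli-Arzel\`a theorem.
\end{proof}

\end{document}
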